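\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\snc}{\mathrm{snc}}
\newcommand{\ncp}{\mathrm{ncp}}
\newcommand{\s}{\sigma}
\newcommand{\IA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Simple normal crossings by one principalization]
{Resolution except for simple normal crossings by one principalization}
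\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, a reduced variety can be given simple normal
crossings by smooth blowings-up that leave its simple normal crossings
locus untouched. We give a short proof of this theorem, in the functorial
form due to Bierstone and Milman. For a hypersurface, we write down one
ideal whose ordinary functorial principalization is the required
resolution. The reason is that enough vector fields lift. We also derive
the companion theorem on pinch points from standard desingularization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The idea of this article is that a desingularization algorithm can be made
to spare simple normal crossings by changing its input, with no change to
its rules. We add the square of a Jacobian ideal to the ideal of each
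component of a hypersurface, and we principalize the product. Functoriality
of the algorithm then forces the strict transform to have simple normal
crossings. The usual passage from hypersurfaces to arbitrary varieties is
written out in an Appendix.

\begin{example}\label{ex:first}
The two components of the surface $z(z+xy)=0$ meet along the $x$- and
$y$-axes, transversally except at $0$. Ordinary desingularization separates
the components. To keep the transverse crossings, we may blow up only over
$0$. But blowing up $0$ reproduces the same equation in the chart
$(x,xy,xz)$, so it does not suffice to keep blowing up the bad points.
\end{example}

Varieties are schemes of finite type over a field $k$ of characteristic
zero, and points are closed points. \emph{Coordinates} at a point of a
smooth variety are a regular system of parameters.

\begin{definitions}\label{def:main}
A reduced variety $X$ has \emph{simple normal crossings} (is \emph{snc})
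at $a$ if a Zariski neighbourhood of $a$ is a hypersurface
$x_1\cdots x_q=0$ in a smooth variety, for some coordinates
$x_1,\dots,x_n$ at $a$. These points form an open set $X^{\snc}$.

A \emph{boundary} $E$ on a smooth variety $Z$ is a finite ordered family
of smooth hypersurfaces such that the equations of the members through any
point are part of a system of coordinates. A smooth subvariety is
\emph{snc with} $E$ if, at each point, it is a coordinate subspace for some
such system. We consider sequences
\begin{equation}\label{eq:seq}
Z=Z_0\stackrel{\s_1}{\longleftarrow}Z_1\longleftarrow\cdots
\stackrel{\s_r}{\longleftarrow}Z_r=Z',
\end{equation}
where $\s_{j+1}$ blows up a smooth centre $C_j$ that is snc with $E_j$.
Here $E_0=E$, and $E_{j+1}$ consists of the strict transforms of the
members of $E_j$, followed by the exceptional divisor $\s_{j+1}^{-1}(C_j)$.
We call $j$ the \emph{year}, write $\s$ for the composite, and mark final
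transforms with a prime.

The sequence is \emph{admissible} for $X\subset Z$ if each $C_j$ lies in
the strict transform $X_j$ of $X$. A sequence of blowings-up of an abstract
variety $X$ is \emph{admissible} if, locally on $X$, it is induced by an
admissible sequence with $E=\emptyset$.

A construction of such sequences is \emph{functorial} for a class of
smooth morphisms if it commutes with pull-back by these morphisms, after
empty centres and empty members of the boundary are discarded.
\end{definitions}

\begin{theorem}\label{thm:main}
Every reduced variety $X$ has an admissible sequence of blowings-up whose
composite $\s:X'\to X$ has the following properties:
\begin{enumerate}
\item $X'$ is snc at every point;
\item $\s$ restricts to an isomorphism over $X^{\snc}$;
\item $\s$ induces a birational morphism from $\Sing X'$ onto the closure
of $\Sing X^{\snc}$.
\end{enumerate}
The sequence is functorial for smooth morphisms that preserve the number of
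irreducible components through each point.
\end{theorem}

This is the theorem of Bierstone and Milman
\cite[Thms.\,1.5, 3.1, Rmk.\,1.6]{BMmin}. Its embedded form
\cite[Thm.\,3.4]{BMmin} is Theorem \ref{thm:emb} below. Earlier versions
are due to Szab\'o \cite{Sz} and to Bierstone and Milman
\cite[\S12]{BMinv}.

The proof in \cite{BMmin} descends through the possible numbers of
components at a point. At each stage it interrupts the algorithm at a
special value of the invariant, computes a normal form, cleans that form by
further blowings-up, and repairs centres that fail to be closed. The
shortest earlier argument known to us is Koll\'ar's \cite{Kolog}, for
divisors. It is a double induction, on the dimension and on the number of
components, and its result depends on an ordering of the components.
Temkin \cite{Te} also works with ordered components.

A refinement that avoids the snc locus of the total transform in every
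year is proved in \cite{BDMV}; we do not claim it here. The recent papers
\cite{AT,BBB,BB,W26} treat the different problem of preserving normal
crossings in the \'etale sense. They use weighted blowings-up, and end with
stacks or with additional singularities.

\subsection{The ideal}\label{subsec:ideal}
Let $X\subset Z$ be a hypersurface with components $(f_i=0)$. Let $\cB$
consist of the functions $c$ such that, for each $i$, there is a vector
field $\xi$ with $\xi f_l\equiv\delta_{il}\,c \pmod{f_l}$ for all $l$.
Then $\cB$ vanishes exactly where $X$ is not snc. We will show that the
functorial principalization of
\[
\cA=\prod_i\bigl((f_i)+\cB^2\bigr)
\]
satisfies Theorem \ref{thm:main}. Given $b,c\in\cB$, the factor $c$
provides a vector field $\xi$ as above, and the factor $b$ makes $b\xi$
preserve $\cA$. So $b\xi$ lifts to the principalization. There, a suitable
choice of $b$ and $c$ makes it transverse to the $i$th component and
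tangent to all the other divisors.

\begin{example}\label{ex:second}
In Example \ref{ex:first}, $\cB=(x,y,z)$ and $\cA=(z,x^2,xy,y^2)^2$. Two
blowings-up principalize $\cA$.

\emph{Year zero.} The centre is the origin.

\emph{Year one.} In the chart $(x,xy,xz)$ the surface is unchanged, but
the weak transform of $\cA$ is $(z,x)^2$. The centre is the line $z=x=0$.

\emph{Year two.} In the chart $(x,y,xz)$ the surface is $z(z+y)=0$ and the
exceptional divisor is $x=0$.
\end{example}

The square of a Jacobian ideal plays a similar part in Tougeron's implicit
function theorem \cite{To}. That vector fields lift to functorial
resolutions is also well known; see \cite[\S4]{GKK}. We have not seen these
ideas combined to prove Theorem \ref{thm:main}.

We quote two results on resolution of singularities, both functorial forms
of theorems of Hironaka \cite{Hi}. The first is order reduction (Theorem
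\ref{thm:order}), of which only the statement is used. The second is strong
desingularization (Theorem \ref{thm:strong}). As in \cite{BMmin}, it serves
only to reduce to hypersurfaces. Neither result preserves simple normal
crossings.

\subsection{Minimal singularities}\label{subsec:min}
The remaining resolution theorems proved in \cite{BMmin} follow from the
same two results. Let $X^{\ncp}$ be the open set where $X$ is smooth, or is
given in \'etale coordinates by $z^2=y^2$ (a double normal crossing) or by
$z^2=xy^2$ (a pinch point). Any number of further variables is allowed.

\begin{theorem}[{\cite[Thm.\,1.17]{BMmin}}]\label{thm:ncp}
Assertions (1)--(3) of Theorem \ref{thm:main} hold with $\ncp$ in place of
$\snc$, for an admissible sequence that is functorial for all \'etale
morphisms.
\end{theorem}

Koll\'ar \cite{Kolog} first obtained a projective birational morphism with
properties (1)--(3), by normalizing and regluing. Our proof, in Section
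\ref{sec:pp}, is not needed for Theorem \ref{thm:main}. The following
consequence contains \cite[Thms.\,1.11, 1.14]{BMmin} in the cases proved
there.

\begin{corollary}\label{cor:surf}
Let $X$ be reduced of pure dimension at most $2$. There is an admissible
sequence, functorial for \'etale morphisms, that does not modify the
\'etale normal crossings and pinch points of $X$, and leaves no other
singularities.
\end{corollary}

\section{Lifting Lemma}\label{sec:lift}

Let $Z$ be smooth with boundary $E$, and let $\cA\subset\cO_Z$ be an ideal
that is nonzero on every component of $Z$. The following is a special case
of resolution of marked ideals \cite[Thm.\,1.3]{BMfunct},
\cite[Thm.\,1.3]{BMT}; see also \cite{Kobook,W05}.

\begin{theorem}[Order reduction]\label{thm:order}
Suppose that $\cA$ has order at most $d$ everywhere, where $d\geq1$. There
is a sequence \eqref{eq:seq} for which the weak transforms
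\[
\cA^{(0)}=\cA,\qquad
\cA^{(j+1)}=\cI_{\s_{j+1}^{-1}(C_j)}^{-d}\cdot\cA^{(j)}\cO_{Z_{j+1}}
\]
have order $d$ at every point of the centres, and $\cA^{(r)}$ has order
less than $d$ everywhere. It is functorial in $(Z,E,\cA)$ for all smooth
morphisms.
\end{theorem}

Applying the theorem for decreasing $d$, down to $d=1$, gives a functorial
sequence that we call \emph{the principalization} of $\cA$. In each year,
\begin{equation}\label{eq:weak}
\cA\,\cO_{Z_j}=\cM_j\cdot\cA^{(j)},\qquad C_j\subset V(\cA^{(j)}),
\end{equation}
where $\cM_j$ is a monomial in the exceptional divisors and $\cA^{(j)}$
vanishes identically on no component of these divisors. The last weak
transform is the unit ideal.

\begin{remark}\label{rem:two}
Suppose that two smooth morphisms $p,q:V\to Z$ pull back the data of a
functorial construction to the same data on $V$. Then they pull back the
sequence of $Z$ to the same sequence, year by year. To see this, apply
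functoriality to the two surjections $Z\sqcup V\to Z$, for which no centre
is discarded (cf.\ \cite[3.37]{Kobook}).
\end{remark}

A vector field is \emph{tangent to} $E$ if it preserves the ideal of each
member of $E$.

\begin{lemma}\label{lem:lift}
Let $\cB,\cA_1,\dots,\cA_m$ be ideals with $\cB^2\subset\cA_i$ for all
$i$, and let $\s:Z'\to Z$ be the principalization of $\prod\cA_i$. Let
$\theta$ be a vector field on an open set $W\subset Z$, tangent to $E$,
such that
\[
\theta(\cO_W)\subset\cB,\qquad \theta(\cA_i)\subset\cA_i
\quad\text{for all } i.
\]
Then $\theta$ lifts to a regular vector field on $\s^{-1}(W)$ that is
tangent to $E'$.
\end{lemma}

\begin{proof}
We replace the flow of $\theta$ by the substitution
$x\mapsto x+t\,\theta x$, in the manner of W{\l}odarczyk's glueing lemma
\cite{W05}. The assertion is local on $W$. So we may assume that
$Z=W=\Spec R$, that $x=(x_1,\dots,x_n):Z\to\IA^n$ is \'etale, and that each
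member of $E$ has the form $(x_l=0)$. Set
\[
V=\{(a,t,a^*)\in Z\times\IA^1\times Z:\ x(a^*)=x(a)+t\,(\theta x)(a)\},
\]
and let $p,q:V\to Z$ be the first and last projections. Then
$(p,t):V\to Z\times\IA^1$ is \'etale, and $q$ maps $V_0=\{(a,0,a)\}$
isomorphically to $Z$. After shrinking $V$ around $V_0$, both $p$ and $q$
are smooth and $V_0=(t=0)$.

Identify the completion of $V$ along $V_0$ with $R[[t]]$ by means of
$(p,t)$. Since all $\theta x_l\in\cB$, Taylor's formula gives
\[
q^*h=\sum_\alpha \frac{(t\,\theta x)^\alpha}{\alpha!}\,\partial^\alpha h
\equiv h+t\,\theta h \pmod{t^2\cB^2R[[t]]},\qquad h\in R.
\]
Thus $q^*h-p^*h\in t\cA_iR[[t]]$ for $h\in\cA_i$. By Nakayama's lemma,
$q^*\cA_i=p^*\cA_i$ near $V_0$. If $(x_l=0)$ belongs to $E$, then
$\theta x_l\in(x_l)$, so $q^*x_l$ is a unit times $p^*x_l$ near $V_0$.
Shrink $V$ so that these relations hold everywhere.

By Remark \ref{rem:two}, $p$ and $q$ pull back $(Z',E')$ to the same
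variety $V'$ with the same boundary. Let $p',q':V'\to Z'$ be the
projections. Then $(p',t)$ identifies the subscheme $(t^2=0)$ of $V'$ with
$Z'\times\Spec k[t]/(t^2)$, and $q'$ restricts to a morphism
\[
Z'\times\Spec k[t]/(t^2)\longrightarrow Z'.
\]
On the dense open set where $\s$ is an isomorphism, this morphism is
$h\mapsto h+t\,\theta h$. It is therefore the identity for $t=0$, and so
defines a vector field on $Z'$ extending $\theta$. This vector field is
tangent to each $H\in E'$ because $q'^{-1}(H)=p'^{-1}(H)$.
\end{proof}

\begin{remark}\label{rem:order}
We will use only functoriality and \eqref{eq:weak}. These can be had
without an ordering of $E$, as in \cite[\S5, Step I]{BMfunct}. For each
$d$, and for $s=\#E,\dots,0$ in turn, apply Theorem \ref{thm:order} to
$\cA^{(j)}+\cJ^d$, with only the exceptional divisors as boundary. Here
$\cJ$ is the ideal of the set of points on at least $s$ of the strict
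transforms of the members of $E$. Step $s$ removes the points of order $d$
that lie on $s$ members, and those on more members are already gone. So
each centre is locally contained in every member that it meets, and is
therefore snc with all of $E_j$.
\end{remark}

\section{Simple normal crossings}\label{sec:snc}

We now prove the embedded form of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:emb}
Let $X$ be a reduced hypersurface in a smooth variety $Z$ with boundary
$E$. Let $U\subset Z$ be the complement of the set where $X\cup E$ is not
snc. There is a sequence \eqref{eq:seq}, admissible for $X$, such that
\begin{enumerate}
\item $X'\cup E'$ is snc;
\item all centres lie over $Z\setminus U$;
\item $\Sing X'$ is the closure of $\s^{-1}(U\cap\Sing X)$.
\end{enumerate}
It does not depend on the ordering of $E$, and it is functorial for smooth
morphisms that preserve the number of irreducible components of $X$ through
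each point.
\end{theorem}

\begin{proof}
Let $D_1,\dots,D_m$ be the irreducible components of $X$ not contained in
$E$, with ideals $\cI_i$ and local equations $f_i$. Let $\cT$ be the sheaf
of vector fields tangent to $E$. Consider
\[
\rho:\cT\longrightarrow\bigoplus_i\mathcal Hom(\cI_i,\cO_{D_i}),\qquad
\xi\longmapsto(f_i\mapsto\xi f_i|_{D_i})_i,
\]
and set
\[
\cB=\operatorname{Ann}(\operatorname{coker}\rho),\qquad
\cA_i=\cI_i+\cB^2,\qquad \cA=\cA_1\cdots\cA_m.
\]
Let $\s:Z'\to Z$ be the principalization of $\cA$, taken as in Remark
\ref{rem:order}.

The values at $a$ of the sections of $\cT$ form the space
$\bigcap T_aH$, where $H$ runs over the members of $E$ through $a$. By
Nakayama's lemma, $\rho$ is surjective at $a$ if and only if the $df_i(a)$
with $a\in D_i$ are independent on this space, that is, if and only if
$a\in U$. Hence $V(\cA)=V(\cB)=Z\setminus U$. This gives (2).

\medskip\noindent
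(I) \emph{The final transform is snc.} Let $a'\in Z'$ and $a=\s(a')$. The
ideal $\cA\cO_{Z',a'}$ is generated by an exceptional monomial. Its factors
$\cA_i\cO_{Z',a'}$ are therefore invertible, and are generated by
exceptional monomials $\mu_i$. Write $f_i=\mu_ig_i$.

Fix $i$ with $g_i(a')=0$. A principal ideal of a local ring is generated by
some member of any generating set. Since $f_i$ does not generate $(\mu_i)$,
there are $b,c\in\cB_a$ such that $bc/\mu_i$ is a unit at $a'$. By the
definition of $\cB$, there is $\xi\in\cT_a$ with
$\xi f_l\equiv\delta_{il}\,c\pmod{f_l}$ for all $l$. Put $\theta=b\xi$,
so that
\begin{equation}\label{eq:theta}
\theta f_l\equiv\delta_{il}\,bc \pmod{f_l}.
\end{equation}
Since $\theta$ takes its values in $\cB$, it preserves $\cB^2$. By
\eqref{eq:theta}, it preserves every $\cA_l$. By Lemma \ref{lem:lift},
$\theta$ is regular at $a'$ and tangent to $E'$. In particular,
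$\theta\mu_l\in(\mu_l)$. Dividing \eqref{eq:theta} by $\mu_l$, we get
\[
\theta g_l\equiv\delta_{il}\,\frac{bc}{\mu_i}\pmod{g_l}.
\]

Now consider the $g_l$ that vanish at $a'$, together with the equations of
the members of $E'$ through $a'$. The tangent vector $\theta(a')$ is
annihilated by the differentials of all these functions except $g_i$, and
it is not annihilated by $dg_i$. There is such a vector for each $i$ with
$g_i(a')=0$, and $E'$ is a boundary. So all these differentials are
independent at $a'$. Thus no $g_l$ has an exceptional factor, $g_l$ defines
the strict transform of $D_l$, and (1) holds.

\medskip\noindent
(II) \emph{The centres lie in the strict transforms.} By (I),
$f=\prod f_i$ and $\cA$ have the same order along every exceptional prime
divisor of $Z'$. The same is then true on each $Z_j$, because $Z'\to Z_j$
is an isomorphism over the generic point of any divisor. With the notation
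of \eqref{eq:weak}, it follows that $f\cM_j^{-1}$ is the ideal of the
strict transform of $\bigcup D_i$. This ideal lies in $\cA^{(j)}$, since
$f\in\cA$. Hence $C_j\subset V(\cA^{(j)})\subset X_j$.

\medskip\noindent
(III) \emph{The singular locus.} By (1), a component of $\Sing X'$ has
codimension $2$ in $Z'$, lies in two components of $X'$, and lies in no
third component of $X'\cup E'$. So it is not contained in the exceptional
divisor, whose support is $V(\cA\cO_{Z'})=\s^{-1}(Z\setminus U)$. This
gives (3).

\medskip\noindent
(IV) \emph{Functoriality.} Locally, a smooth morphism that preserves the
number of components pulls back the family $\{D_i\}$ to the corresponding
family on its source. Vector fields tangent to $E$ lift locally, so
$\operatorname{coker}\rho$ commutes with pull-back. By flatness, so does
its annihilator. Hence $\cA$ commutes with pull-back, and so does its
principalization.
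\end{proof}

For $E=\emptyset$, this is Theorem \ref{thm:main} for an embedded
hypersurface. The general case is deduced in the Appendix.

\begin{remark}\label{rem:one}
Suppose that $X$ has no component in $E$, and take $m=1$ and $D_1=X$ in the
proof above. We get an ordinary embedded desingularization of $X$,
functorial for all smooth morphisms. It modifies only the points where $X$
is singular or not transverse to $E$.
\end{remark}

\section{Pinch points}\label{sec:pp}

The embedded form of Theorem \ref{thm:ncp} is as follows.

\begin{theorem}\label{thm:embpp}
Let $X\subset Z$ be a reduced hypersurface with no component in the
boundary $E$. Let $U\subset Z$ be the complement of
$E\cup(X\setminus X^{\ncp})$. There is an admissible sequence with centres
over $Z\setminus U$, functorial for \'etale morphisms, such that
$X'=(X')^{\ncp}$ and $\Sing X'$ is the closure of
$\s^{-1}(U\cap\Sing X)$.
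\end{theorem}

\begin{proof}
We keep the letters $Z,X,E,U$ for the successive transforms. At each stage,
$S$ denotes the closure of $U\cap\Sing X$. Every step below is functorial.

\medskip\noindent
(I) \emph{We make $S$ smooth.} Apply Theorem \ref{thm:order} to $\cI_X$
for decreasing $d\geq3$, so that $X$ has order at most $2$. All later
centres will consist of double points, so this bound persists.

Next consider $\cI_X+\cI_S^2$, with $d=2$. Its transforms contain those of
$\cI_X$, so the centres of its order reduction consist of double points of
$X$. Near a point of $S\cap U$, this ideal equals $\cI_S^2$, which is the
pull-back of $(y,z)^2$ by a smooth morphism to $\IA^2$. Run order reduction
on $Z\sqcup\IA^2$, and stop just before the origin of $\IA^2$ is blown up
(cf.\ \cite{EV}). By Remark \ref{rem:two}, $U$ has not been modified, and
the next centre meets $U$ exactly in $S\cap U$. So $S$ is a union of
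components of that centre. It is therefore smooth and transverse to $E$.

\medskip\noindent
(II) \emph{We prepare the discriminant.} Write $\cI_S=(y,z)$ locally. An
equation of $X$ is a quadratic form in $y,z$ with regular coefficients, at
least one of which is a unit. After a linear change of $y,z$, we can
complete the square and write $X$ as
\[
z^2=\delta y^2.
\]
The function $\delta|_S$ is the discriminant of the form, up to a unit. It
defines a global divisor $\Delta$ on $S$, which is smooth on $S\cap U$. If
we blow up $Z$ in a smooth nowhere dense subvariety of $S$, then near the
new $S$ both $y$ and $z$ are divided by the exceptional equation, and
$\delta$ is simply pulled back.

By such blowings-up, first principalize the ideal of $S\setminus U$ on $S$,
so that $S\setminus U=S\cap E$. Then desingularize the closure of
$\Delta\cap U$ in $S$, by Remark \ref{rem:one}. Locally we now have
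\[
\delta=u^\alpha v+y\eta+z\zeta,
\]
where the $u_l$ are equations of the members of $E$, and either $v$ is a
unit or $(u,v)$ is part of a system of coordinates on $S$.

For each member $H$ of the present boundary in turn, blow up each component
of $S\cap H$ as many times as its multiplicity in $\Delta$, treating the
components simultaneously. This does not change $S$, and it substitutes
$(u^\alpha y,u^\alpha z)$ for $(y,z)$. Thus
$\delta=u^\alpha(v+y\eta+z\zeta)$. The last factor either can be taken as a
coordinate, or is a unit whose square root can be absorbed in $y$. In
\'etale coordinates $(x,y,z)$, with $x=(x_1,\dots,x_{n-2})$, we obtain
\begin{equation}\label{eq:form}
X=\bigl(z^2=h(x)y^2\bigr),\qquad S=(y=z=0),
\end{equation}
and $E$ is defined by some of the $x_l$.

\medskip\noindent
(III) \emph{We resolve $X$ outside $S$.} Apply Theorem \ref{thm:order} to
$\cI_X$ on $Z\setminus S$, with $d=2$. The centres miss $U$. We claim that
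their successive closures form an admissible sequence for $X\subset Z$.
(Along $S$, these play the part of the cleaning blowings-up of
\cite{BMmin}.)

In a chart \eqref{eq:form}, $X\setminus S$ lies in $(y\neq0)$. There it is
the inverse image of $w^2=h(x)$ by the smooth morphism $(x,w)=(x,z/y)$. So
our centres are pulled back from the order reduction of $w^2-h(x)$. A
centre of the latter has the form $(w=0,\ x\in C)$, where $C$ is smooth and
snc with the boundary, and $h$ has order at least $2$ along $C$. The
closure of its inverse image is $(z=0,\ x\in C)$, which is an admissible
centre.

After blowing up, both strict transforms are covered by charts in which $x$
ranges over the blowing-up of $C$, with exceptional equation $e$, and
\[
w=ew',\qquad z=ez',\qquad h=e^2h'.
\]
The equations become $w'^2=h'$ and $z'^2=h'y^2$, with $w'=z'/y$. So
\eqref{eq:form} reproduces itself, and the claim follows.

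At the end, $X\setminus S$ is smooth and $h$ has order at most $1$. By
\eqref{eq:form}, every point of $S$ is then a double normal crossing or a
pinch point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:surf}]
The set $T$ of triple normal crossings of $X$ is finite, and
$X^{\ncp}\cup T$ is open. Apply Theorem \ref{thm:ncp} to $X\setminus T$.
The centres lie over the closed set $X\setminus(X^{\ncp}\cup T)$, so they
are closed in the transforms of $X$ as well.
\end{proof}

\section{Appendix. Reduction to hypersurfaces}\label{sec:app}

We give the details of the reduction indicated in \cite[\S3]{BMmin}.

\subsection{Hypersurface charts}
Along an admissible sequence for an abstract variety, each member of $E_j$
cuts out a Cartier divisor on $X_j$, which we call its \emph{trace}. The
traces in year $j+1$ are determined by those in year $j$ and by $C_j$.
Moreover, $C_j$ is snc with $E_j$ at $a$ if and only if the equations of
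the members that pass through $a$, but do not contain $C_j$ near $a$,
restrict to part of a system of coordinates on $C_j$. So admissibility
depends only on the traces, and we may change the ambient variety in any
year.

A \emph{hypersurface chart} for $X_j$ is an embedding of an open subset of
$X_j$ as a hypersurface in a smooth variety $M$, together with a boundary
on $M$ that has the same traces as $E_j$.

The next result is the strong desingularization theorem of \cite{BMinv}.
For its functoriality, see \cite[Thm.\,1.1, \S1.3]{BMfunct} and
\cite[\S6]{BMT}.

\begin{theorem}\label{thm:strong}
Every reduced variety $X$ has an admissible sequence
$X=X_0\leftarrow\cdots\leftarrow X_r$, functorial for smooth morphisms,
with the following properties.
\begin{enumerate}
\item $X_r$ is smooth and transverse to $E_r$.
\item The Hilbert--Samuel function of $X_j$ is constant on each component
of $C_j$.
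\item Let $H\in E_j$ be the strict transform of $\s_{i+1}^{-1}(C_i)$, and
let $a\in C_j\cap H$. If the Hilbert--Samuel function of $X_j$ at $a$
differs from that of $X_i$ at the image of $a$, then $C_j\subset H$ near
$a$.
\end{enumerate}
\end{theorem}

Properties (2) and (3) express the local constancy on $C_j$ of the first
two entries of the invariant of \cite{BMinv}, namely the Hilbert--Samuel
function and the number of old exceptional divisors.

Call $a$ a \emph{hypersurface point} if a neighbourhood of $a$ embeds as a
hypersurface in a smooth variety. The Hilbert--Samuel function detects such
points. Indeed, write the local ring as $R/I$, with $R$ regular of minimal
dimension. If the function is that of a hypersurface of order $d\geq2$,
then $I$ contains an element $f$ of order $d$, and comparing lengths gives
$I=(f)$. Note also that, after a blowing-up with smooth centre, every point
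over a hypersurface point is a hypersurface point.

\begin{lemma}\label{lem:charts}
Every reduced variety has an admissible sequence, functorial for smooth
morphisms and with no centres over hypersurface points, whose final
transform is covered by hypersurface charts.
\end{lemma}

\begin{proof}
Start from the sequence of Theorem \ref{thm:strong}. Let $P_j\subset X_j$
be the closed set of non-hypersurface points. By (2), each component of
$C_j$ lies in $P_j$ or misses it. In the first case, call its exceptional
divisor, and the strict transforms of that divisor, \emph{early}. Let $Q_j$
be the union of $P_j$ and the traces of the early divisors. Then $Q_j$ is
closed and $\s_{j+1}(Q_{j+1})\subset Q_j$.

Each component of $C_j$ lies in $Q_j$ or misses it. For if it meets an
early divisor at a hypersurface point, then it lies in that divisor, by
(3). We now blow up only the components that lie in $Q_j$. This makes
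sense because, by induction on $j$, the omissions do not affect a
neighbourhood of $Q_j$. The shortened sequence is admissible and
functorial, and its centres lie over $Q_0=P_0$. We keep the same notation
for it.

Let $a\in X_r$. If $a\in Q_r$, then (1) still holds near $a$, and
$X_r\times\IA^1$ provides a chart. Otherwise, let $j$ be the first year in
which the image $a_j$ of $a$ is a hypersurface point. All exceptional
divisors through $a_j$ are early, so their strict transforms miss $a$. Near
$a_j$, choose a smooth subvariety $M$ of the ambient variety that contains
$X_j$ as a hypersurface. (Multiply the ambient variety by $\IA^1$ if
necessary.) The later centres lie in the strict transforms of $M$. These
transforms therefore stay smooth and transverse to the exceptional divisors
created after year $j$. The last of them is a chart at $a$.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{lem:compare}
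Let $M_1,M_2$ be hypersurface charts at $a\in X$. There is a third chart
$M_3$ at $a$, with \'etale morphisms to $M_1$ and $M_2$ that are the
identity on $X$ and that pull back the hypersurface and the boundary to
those of $M_3$.
\end{lemma}

\begin{proof}
Choose equations on $M_1$ and $M_2$ for the $s$ members of the boundary
through $a$, scaled by units so that they agree on $X$. They define
morphisms $M_i\to\IA^s$ that are smooth at $a$. Embed $X$ diagonally in
$N=M_1\times_{\IA^s}M_2$, which is smooth over both factors at $a$.

Let $n=\dim_aX+1$. The kernels of the two maps $T_aN\to T_aM_i$ have
codimension $n$ and meet $T_aX$ only in $0$. So a general $n$-dimensional
subspace containing $T_aX$ is complementary to both. Choose functions that
vanish on $X$ and whose differentials form a basis of the annihilator of
this subspace. They define a smooth $M_3\supset X$ that is \'etale over
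both $M_i$ at $a$. The two boundaries have the same pull-back, by
construction. The inverse image of $X\subset M_i$ equals $X$ near $a$,
because a section of an \'etale morphism is an open immersion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:ncp}]
Perform the blowings-up of Lemma \ref{lem:charts}. They modify neither
$X^{\snc}$ nor $X^{\ncp}$. Cover the result by finitely many hypersurface
charts, and apply Theorem \ref{thm:emb} (respectively, Theorem
\ref{thm:embpp}) to the disjoint union of these charts.

The centres are subvarieties of the strict transforms of $X$. By Lemma
\ref{lem:compare} and Remark \ref{rem:two}, they agree on overlaps, year by
year, and do not depend on the charts. They therefore continue the
admissible sequence for $X$, and (1) and (2) hold. A smooth morphism to a
hypersurface extends locally to a smooth morphism of ambient varieties
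\cite[18.1.1]{EGA}, so functoriality follows from the embedded case.

Finally, $\s$ is an open immersion on $X'\setminus E'$. Its image contains
$X^{\snc}$ (respectively, $X^{\ncp}$), and equals this set by (1). No
component of $\Sing X'$ lies in $E'$. In the first case this is because
$X'\cup E'$ is snc in each chart and $X'$ has no component in $E'$. In the
second case it is part of Theorem \ref{thm:embpp}. This proves (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} D. Abramovich and M. Temkin, \emph{Partial desingularization
up to normal-crossings in characteristic 0 and 2}, arXiv:2602.15612.

\bibitem{BBB} A. Belotto da Silva, F. Bernard and E. Bierstone,
\emph{Formal splitting and stack-theoretic normal crossings
desingularization}, arXiv:2603.19365.

\bibitem{BB} A. Belotto da Silva and E. Bierstone, \emph{Group-circulant
singularities and partial desingularization preserving normal crossings},
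arXiv:2602.09114.

\bibitem{BDMV} E. Bierstone, S. Da Silva, P.D. Milman and F. Vera Pacheco,
\emph{Desingularization by blowings-up avoiding simple normal crossings},
Proc. Amer. Math. Soc. \textbf{142} (2014), 4099--4111.

\bibitem{BMinv} E. Bierstone and P.D. Milman, \emph{Canonical
desingularization in characteristic zero by blowing up the maximum strata
of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{BMfunct} E. Bierstone and P.D. Milman, \emph{Functoriality in
resolution of singularities}, Publ. Res. Inst. Math. Sci. \textbf{44}
(2008), 609--639.

\bibitem{BMmin} E. Bierstone and P.D. Milman, \emph{Resolution except for
minimal singularities I}, Adv. Math. \textbf{231} (2012), 3022--3053.
Numbering as in arXiv:1107.5595.

\bibitem{BMT} E. Bierstone, P.D. Milman and M. Temkin,
\emph{$\mathbb Q$-universal desingularization}, Asian J. Math. \textbf{15}
(2011), 229--250.

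\bibitem{EV} S. Encinas and O. Villamayor, \emph{A new proof of
desingularization over fields of characteristic zero}, Rev. Mat.
Iberoamericana \textbf{19} (2003), 339--353.

\bibitem{GKK} D. Greb, S. Kebekus and S.J. Kov\'acs, \emph{Extension
theorems for differential forms and Bogomolov--Sommese vanishing on log
canonical varieties}, Compos. Math. \textbf{146} (2010), 193--219.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32}
(1967).

\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II}, Ann. of Math.
\textbf{79} (1964), 109--326.

\bibitem{Kobook} J. Koll\'ar, \emph{Lectures on resolution of
singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem{Kolog} J. Koll\'ar, \emph{Semi log resolution}, arXiv:0812.3592.

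\bibitem{Sz} E. Szab\'o, \emph{Divisorial log terminal singularities},
J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 631--639.

\bibitem{Te} M. Temkin, \emph{Functorial desingularization over
$\mathbb Q$: boundaries and the embedded case}, Israel J. Math.
\textbf{224} (2018), 455--504.

\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions
diff\'erentiables}, Springer, 1972.

\bibitem{W05} J. W{\l}odarczyk, \emph{Simple Hironaka resolution in
characteristic zero}, J. Amer. Math. Soc. \textbf{18} (2005), 779--822.

\bibitem{W26} J. W{\l}odarczyk, \emph{Resolution except for the
normal-crossing locus and Galois actions}, arXiv:2602.14266.

\end{thebibliography}

\end{document}
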